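\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZP}{\mathbb{Z}_p}
\newcommand{\QP}{\mathbb{Q}_p}
\newcommand{\QA}{\mathbb{Q}_p^{\mathrm{alg}}}
\newcommand{\CP}{\mathbb{C}_p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hl}{\widehat{\lambda}}

\begin{document}

\title[Algebraic independence and $\ZP$-extensions]{On the algebraic independence of Fourier transforms attached to $\ZP$-extensions of number fields}
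\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
All and Waller attach a $p$-adic analytic function to each norm coherent sequence in a $\ZP$-extension of a number field. Its values at roots of unity are logarithmic resolvents, such as $\tau(\overline{\varphi})L_p(1,\varphi)$. We prove that for independent sequences, all the remaining values of these functions and of their derivatives at points algebraic over $\QP$ are algebraically independent over $\QP$. No hypothesis on the number field or the $\ZP$-extension is needed. We also determine the kernel of the All--Waller map on $(\varprojlim k_n^{\times})\otimes_{\Z}\ZP$, show that the functions satisfy no algebraic differential equation over the Iwasawa algebra, and obtain uniform lower bounds for polynomials in the logarithms of norm coherent sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. We regard all number fields as subfields of $\QA\subset\CP$, normalize the absolute value by $|p|=1/p$, and write $\log_p$ for the Iwasawa logarithm. Choose primitive $n$-th roots of unity $\zeta_n$ compatibly with the power maps.

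We begin with the classical example. If $\varphi$ is an even Dirichlet character whose conductor $N$ is divisible by $p$, then Leopoldt's formula reads
\begin{equation}\label{leopoldt}
\tau(\overline{\varphi})L_p(1,\varphi)=-\sum_{a \in (\Z/N\Z)^{\times}}\overline{\varphi}(a)\log_p(1-\zeta_N^a),
\end{equation}
where $\tau$ denotes the Gauss sum. This number is non-zero by Brumer's theorem on linear forms in logarithms (see \cite{Br} and \cite[Chapter 5]{W}). As the wild part of $\varphi$ varies, $L_p(1,\varphi)$ is interpolated by an Iwasawa power series. All and Waller \cite{AW} discovered that the right side of \eqref{leopoldt} has an interpolation of its own, which uses nothing about the numbers $1-\zeta_N$ except their norm relations.

Their construction is as follows. Let $k$ be a number field and let $k_{\infty}=\bigcup k_n$ be a $\ZP$-extension of $k$, with group $\Gamma$ and topological generator $\gamma$. At least one prime above $p$ ramifies in $k_{\infty}/k$, and we choose the embedding into $\CP$ so that it induces such a prime. A norm coherent sequence $\ell=(\ell_n)\in\varprojlim k_n^{\times}$ gives a distribution on $\ZP$ by the rule
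\[ \lambda_{\ell}(a+p^n\ZP)=-\log_p\big(\ell_n^{\gamma^a}\big). \]
Although $\lambda_{\ell}$ need not be bounded, it is shown in \cite[\S\S2--3]{AW} that it integrates every $C^1$ function. In particular the polynomials
\begin{equation}\label{riemann}
S_{\ell,n}(T)=-\sum_{a=0}^{p^n-1}T^a\log_p\big(\ell_n^{\gamma^a}\big)
\end{equation}
converge coefficientwise in $\CP[[T-1]]$. The limit $\hl_{\ell}(T)$ is the \emph{Fourier transform} of $\lambda_{\ell}$. It converges on the disc $|T-1|<1$, and
\begin{equation}\label{interpolation}
\hl_{\ell}(\zeta)=S_{\ell,n}(\zeta)\in\QA \qquad\text{whenever } \zeta^{p^n}=1.
\end{equation}

All and Waller propose $\hl_{\ell}$ as a kind of $L$-function for $\ell$. This raises two questions. The first, which they discuss at the end of \cite[\S3]{AW} and relate to Leopoldt's conjecture, is when a $p$-adic combination of sequences has the zero distribution. The second is what one asks of any $L$-function: what is the nature of its values outside the range of interpolation, and what relations hold among them?

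Let $\cT$ be the group of norm coherent sequences all of whose terms are roots of unity, and put
\[ \cS=\big(\varprojlim k_n^{\times}\big)/\cT, \]
written additively. The map $\ell\mapsto\hl_{\ell}$ factors through $\cS$, and we extend it linearly to $\QA\otimes_{\Z}\cS$. We will see that this is a torsion-free module over the polynomial ring $\QA[\gamma]$. Our main result (Theorem \ref{main}) says that apart from \eqref{interpolation} there are no algebraic relations at all.

\begin{thm}
Let $u_1,\dots,u_s\in\QA\otimes\cS$ be linearly independent over $\QA[\gamma]$. Consider the numbers
\[ \hl_{u_j}^{(r)}(t) \qquad (1\le j\le s,\quad r\ge0,\quad t\in\QA,\quad |t-1|<1), \]
omitting those for which $r=0$ and $t$ is a root of unity. These numbers are algebraically independent over $\QP$.
\end{thm}

The hypothesis is necessary (Remark \ref{converse}), and for $s=1$ it only asks that $u_1\neq0$. The theorem implies that $\hl_{u_1},\dots,\hl_{u_s}$ satisfy no algebraic differential equation with coefficients built from constants, Iwasawa functions and $\log_p T$. In this respect they differ sharply from $p$-adic $L$-functions, whose values at points of $\QA$ all lie in $\QA$.

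The proof runs through the limits
\[ f(\ell)=\lim_{n\to\infty}p^n\log_p\ell_n\in\CP, \]
and gives the following analogue, in any $\ZP$-extension, of the algebraic independence of logarithms (Theorems \ref{kernel} and \ref{limits}).

\begin{thm}
Let $u_1,\dots,u_s\in\cS$ be linearly independent over $\Z$. Then their distributions are linearly independent over $\CP$, and $f(u_1),\dots,f(u_s)$ are algebraically independent over $\QP$.
\end{thm}

The first assertion answers the question of All and Waller for $(\varprojlim k_n^{\times})\otimes_{\Z}\ZP$. We do not settle it for the larger module $\varprojlim(k_n^{\times}\otimes_{\Z}\ZP)$; see Remark \ref{completed}.

Earlier work on $p$-adic logarithms concerns relations with coefficients algebraic over $\Q$, or ranks of matrices. Besides Brumer's theorem there is the rank estimate of Waldschmidt and Masser \cite{Wa,D}, from which the linear assertion above follows rather directly. OpenAI has recently announced proofs of Leopoldt's conjecture and of the $p$-adic Schanuel conjecture (see the account in \cite{Sh}). We make no use of these. They concern transcendence over $\Q$, whereas logarithms of algebraic numbers are themselves algebraic over our ground field $\QP$. Explicit elements of $\CP$ that are algebraically independent over $\QP$ were constructed for that purpose by Nishioka \cite{N}. The numbers considered here are instead dictated by arithmetic.

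The new ingredient is a local one. We let Galois automorphisms close to the identity play the role that derivations play in Ax's theorem \cite{Ax}. An algebraic relation among the numbers $f(\ell)$ then produces an Artin--Schreier type recursion in the field of norms, and this recursion has at most one line of periodic solutions. So at most one relation can hold, however many sequences are involved. A difference equation satisfied by $\hl_{\ell}$ turns a single relation among special values into arbitrarily many, and this is the contradiction.

In the last section we apply the results to the kernel problem, to differential equations, to $p$-adic regulators, and to the functions interpolating \eqref{leopoldt}.

\section{The Field of Norms}

This section is purely local. Let $K_n$ be the closure of $k_n$ in $\CP$ and let $K_{\infty}=\bigcup K_n$. Fix $i$ such that the inertia group of our prime is $\Gal(k_{\infty}/k_i)$. Then $K_{\infty}/K_i$ is a totally ramified $\ZP$-extension, and its group is topologically generated by $\sigma=\gamma^{p^i}$.

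We first collect what we need from the theory of Fontaine and Wintenberger \cite[\S\S2.1, 3.3, 4.1, 4.2]{Wi}.
\begin{enumerate}[(i)]
\item The group $\varprojlim_{n\ge i}K_n^{\times}$ is the multiplicative group of a local field $E=\F((\pi))$, where $\F$ is isomorphic to the residue field of $K_i$. The automorphism $\sigma$ acts on $E$ continuously and $\F$-linearly. The $\pi$-adic valuations of the elements
\[ w_n=\sigma^{p^n}(\pi)/\pi-1\in\pi\F[[\pi]] \qquad (n\ge0) \]
are the successive lower ramification breaks of $K_{\infty}/K_i$.
\item There is a complete algebraically closed field $\CP^{\flat}$ of characteristic $p$ and a continuous, multiplicative, Galois equivariant surjection $\CP^{\flat}\to\CP$, written $x\mapsto x^{\sharp}$. It preserves absolute values and identifies the residue fields. For integral $x,y$ we have $(x+y)^{\sharp}\equiv x^{\sharp}+y^{\sharp}\bmod p$.
\item The field $E$ embeds continuously and equivariantly in $\CP^{\flat}$, in such a way that $x^{\sharp}=\lim x_n^{p^{n-i}}$ for $x=(x_n)\in E^{\times}$.
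\end{enumerate}
By (iii), the limit $f(x)=\lim p^n\log_px_n$ exists and equals $p^i\log_px^{\sharp}$. It lies in the closure of $K_{\infty}$, on which $\sigma$ acts by continuity. Fix $\varpi\in\CP^{\flat}$ with $\varpi^{\sharp}=p$, and set
\[ \rho=p^{-1/(p-1)}, \qquad \rho_n=|w_n|^{1/p^{n+1}}. \]
The next lemma is classical; compare \cite[\S3.1]{T}.

\begin{lemma}\label{breaks}
We have $\rho_n\to\rho$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $e$ be the absolute ramification index of $K_i$. For large $m$, the $p$-th power map carries the $m$-th unit group of $K_i$ onto the $(m+e)$-th. By local class field theory, consecutive upper breaks of $K_{\infty}/K_i$ therefore differ by $e$ from some point on. The lower breaks $i_0<i_1<\cdots$ then satisfy $i_{n+1}-i_n=ep^{n+1}$ for large $n$, so $i_n/p^{n+1}\to e/(p-1)$. Finally $|w_n|=|\pi|^{i_n}=p^{-i_n/e}$.
\end{proof}

Write $E^{\times}=\F^{\times}\times\pi^{\Z}\times U$ with $U=1+\pi\F[[\pi]]$, and let
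\[ X=\pi^{\ZP}\times U \]
be the $p$-adic completion of $E^{\times}$. This is a torsion-free $\ZP$-module, and $f$ extends to a $\ZP$-linear map on it. Define the logarithmic derivative $D:X\to\F[[\pi]]$ by
\[ D(\pi^av)=a+\frac{\pi}{v}\frac{dv}{d\pi} \qquad (a\in\ZP,\ v\in U). \]

\begin{lemma}\label{saturate}
Every finite dimensional subspace $V$ of $\QP\otimes_{\ZP}X$ has a basis $x_1,\dots,x_s\in X$ such that $Dx_1,\dots,Dx_s$ are linearly independent over $\F_p$.
\end{lemma}
\begin{proof}
The submodule $V\cap X$ of $V$ is open, hence closed. It contains no line, because $X$ has no non-trivial infinitely $p$-divisible element. By compactness of the unit sphere of $V$ it is therefore bounded, so it is a lattice. Let $x_1,\dots,x_s$ be a basis of it. These elements are independent in $X/X^p$.

If $D(\pi^av)=0$, then the constant term shows that $p\mid a$. Thus $dv/d\pi=0$, and $v$ is a $p$-th power. So $D$ is injective on $X/X^p$.
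\end{proof}

For $x\in X$ we consider the difference quotients
\[ \Delta_nx=\frac{\sigma^{p^n}f(x)-f(x)}{p^{n+i+1}}. \]
Their leading term is given by the following lemma. Two terms of the logarithmic series contribute to it, a phenomenon familiar from the operator $1-\phi/p$ in Coleman's theory \cite{C}.

\begin{lemma}\label{leading}
Let $x\in X$ and put $\eta_n=(w_nDx)^{1/p^{n+1}}\in\CP^{\flat}$. For all large $n$,
\[ \big|\Delta_nx-(\eta_n+\eta_n^p/\varpi)^{\sharp}\big|\le\rho^{3/2}. \]
Moreover $\limsup|\eta_n+\eta_n^p/\varpi|\le\rho$. In particular the sequence $\Delta_nx$ is bounded.
\end{lemma}
\begin{proof}
We have $|\eta_n|\le\rho_n$ and $|\eta_n^p/\varpi|\le p\rho_n^p$. Both bounds tend to $\rho$ by Lemma \ref{breaks}, which gives the second assertion.

Write $x=\pi^av(\pi)$. Then $\sigma^{p^n}(x)/x$ is the element
\[ 1+z=(1+w_n)^a\,\frac{v(\pi+\pi w_n)}{v(\pi)} \]
of $U$, and $z\equiv w_nDx\bmod w_n^2$. Put $\xi=z^{1/p^{n+1}}$, so that $|\xi|\le\rho_n$ and $|\xi-\eta_n|\le\rho_n^2$. Since $1+z=(1+\xi)^{p^{n+1}}$, we get
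\[ \Delta_nx=\log_p(1+y), \qquad\text{where } y=(1+\xi)^{\sharp}-1\equiv\xi^{\sharp}\bmod p. \]
As $p$ is odd, $1/p\le\rho^2$. So $|y|\le\rho_n$ for large $n$.

Write $\alpha\approx\beta$ to mean that $|\alpha-\beta|\le\rho^{3/2}$ for large $n$. For every positive integer $m\neq1,p$ we have $m-(p-1)v_p(m)\ge2$, that is, $\rho^m/|m|\le\rho^2$. The function $r\mapsto\max_{m\ne1,p}r^m/|m|$ is continuous on $(0,1)$. Hence
\[ \log_p(1+y)\approx y+y^p/p. \]
From $y\equiv\xi^{\sharp}\bmod p$ we get $y^p\equiv(\xi^{\sharp})^p\bmod p^2$. Since $\xi^p/\varpi$ is integral for large $n$, property (ii) gives
\[ y+y^p/p\approx\xi^{\sharp}+(\xi^p/\varpi)^{\sharp}\approx(\xi+\xi^p/\varpi)^{\sharp}. \]
Replacing $\xi$ by $\eta_n$ changes $\xi+\xi^p/\varpi$ by at most $\max(\rho_n^2,\,p\rho_n^{2p})$, which tends to $\rho^2$. One more use of (ii) finishes the proof.
\end{proof}

We now show that the sequences $\Delta_nx$ satisfy at most one asymptotic linear relation.

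\begin{proposition}\label{line}
Let $x_1,\dots,x_s\in X$ be linearly independent over $\ZP$. Then the $\CP$-vector space
\[ Z=\Big\{c\in\CP^s:\ \lim_{n\to\infty}\sum_{j=1}^sc_j\Delta_nx_j=0\Big\} \]
has dimension at most $1$.
\end{proposition}
\begin{proof}
By Lemma \ref{saturate} we may assume that the $Dx_j$ are linearly independent over $\F_p$. Let $\F_p^{\mathrm{alg}}$ be the algebraic closure of $\F_p$ in $\CP^{\flat}$. For a vector $\alpha\in(\F_p^{\mathrm{alg}})^s$ define
\[ F_n(\alpha)=\sum_{j=1}^s\alpha_j^{p^n}Dx_j\in\CP^{\flat} \qquad (n\ge0). \]
If $\alpha\in\F_{p^d}^s$, then this sequence has period $d$. It determines $\alpha$. Indeed, $F_n$ is additive, and if all $F_n(\alpha)$ vanish, then for every $\beta\in\F_{p^d}$ we have
\[ \sum_{j=1}^s\Tr_{\F_{p^d}/\F_p}(\beta\alpha_j)Dx_j=\sum_{n=0}^{d-1}\beta^{p^n}F_n(\alpha)=0. \]
So all these traces vanish, and $\alpha=0$.

Let $c\in Z$ have integral coordinates. Let $\alpha$ be its reduction, so that $|c_j-\alpha_j^{\sharp}|<1$ for all $j$, and put $\eta_{j,n}=(w_nDx_j)^{1/p^{n+1}}$. By Lemma \ref{leading} and (ii), there is a positive constant $\rho'<\rho$ such that
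\[ \Big|\sum_jc_j\Delta_nx_j-\Big(\sum_j\alpha_j(\eta_{j,n}+\eta_{j,n}^p/\varpi)\Big)^{\sharp}\Big|\le\rho' \]
for large $n$. The first sum tends to $0$, so the second has absolute value at most $\rho'$ for large $n$. Raise the second sum to the power $p^{n+1}$ in $\CP^{\flat}$ and divide by $w_n$. With $b_n=w_n^{p-1}/\varpi^{p^{n+1}}$, we obtain
\begin{equation}\label{recursion}
\big|F_{n+1}(\alpha)+b_nF_n(\alpha)^p\big|\le(\rho'/\rho_n)^{p^{n+1}}\longrightarrow0.
\end{equation}
All that matters about $b_n$ is that it does not depend on $c$.

Suppose that $\dim Z\ge2$. Then $Z$ contains two integral vectors whose reductions $\alpha,\alpha'$ are linearly independent: take any two independent vectors, and change basis in their span so that a $2\times2$ submatrix with largest determinant becomes the identity. Write $F_n=F_n(\alpha)$ and $G_n=F_n(\alpha')$, and let $d$ be a common period.

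If $F_n=0$ for some $n$, then \eqref{recursion}, read along the class of $n$ modulo $d$, gives $F_{n+1}=0$. By induction the whole sequence would vanish, contrary to $\alpha\ne0$. So no $F_n$ is zero. Next, the sequence
\[ F_{n+1}G_n^p-G_{n+1}F_n^p=G_n^p(F_{n+1}+b_nF_n^p)-F_n^p(G_{n+1}+b_nG_n^p) \]
is periodic, and it tends to $0$ by \eqref{recursion}. It therefore vanishes identically. So the ratios $r_n=G_n/F_n$ satisfy $r_{n+1}=r_n^p$. Since $r_d=r_0$, we have $r_0\in\F_{p^d}$, and $G_n=r_0^{p^n}F_n=F_n(r_0\alpha)$ for all $n$. Hence $\alpha'=r_0\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{local}
If $x_1,\dots,x_s\in X$ are linearly independent over $\ZP$, then
\[ \trdeg_{\QP}\QP\big(f(x_1),\dots,f(x_s)\big)\ge s-1. \]
\end{theorem}
\begin{proof}
Let $y=(f(x_j))_j$, and let $P\in\QP[Y_1,\dots,Y_s]$ vanish at $y$. Then $P$ also vanishes at
\[ \sigma^{p^n}y=y+p^{n+i+1}(\Delta_nx_j)_j. \]
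The $\Delta_nx_j$ are bounded, so Taylor's formula gives
\[ \Big|\sum_{j=1}^s\frac{\partial P}{\partial Y_j}(y)\,\Delta_nx_j\Big|=O(p^{-n}). \]
Thus the gradient of $P$ at $y$ lies in the space $Z$ of Proposition \ref{line}. In characteristic $0$, the gradients at $y$ of all such $P$ span a space of dimension $s-\trdeg_{\QP}\QP(y)$. The theorem follows.
\end{proof}

\begin{remark}
The bound $s-1$ is sharp. In the tower $\QP(\zeta_{p^{n+1}})$, the sequence $x=(\zeta_{p^{n+1}})$ is a non-trivial element of $X$ with $f(x)=0$.
\end{remark}

\section{The module of Norm Coherent Sequences}

We return to the number fields $k_n$. Write $\mathcal{V}=\Q\otimes_{\Z}k_{\infty}^{\times}$ additively. An element of $k_{\infty}^{\times}$ vanishes in $\mathcal{V}$ exactly when it is a root of unity. The proof of our first lemma is a standard argument about radicals in abelian extensions, in the manner of Schinzel \cite{Sc}.

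\begin{lemma}\label{kummer}
Let $\ell\in\varprojlim k_n^{\times}$. Suppose that for some $m$, the image in $\mathcal{V}$ of every $\ell_n$ is fixed by $\gamma^{p^m}$. Then $\ell\in\cT$.
\end{lemma}
\begin{proof}
For $n\ge m$, the norm relation becomes $\ell_m=p^{n-m}\ell_n$ in $\mathcal{V}$. So it is enough to show that $\ell_m$ is a root of unity.

Let $A$ be the field generated over $k_{\infty}$ by all roots of unity. It is abelian over $k_m$, and for every $r$ it contains a $p^r$-th root $\beta$ of $\ell_m$. Fix $h\in\Gal(A/k_m)$ which acts on the $p$-power roots of unity as the $a$-th power, for some integer $a\ne1$. For every $h'\in\Gal(A/k_m)$, the element $h'(\beta)/\beta$ is a $p^r$-th root of unity, so $h$ raises it to the $a$-th power. Since $h$ and $h'$ commute, this says that $h'$ fixes $h(\beta)/\beta^a$. Hence $h(\beta)/\beta^a$ lies in $k_m$, and its $p^r$-th power is $\ell_m^{1-a}$. This holds for all $r$, and $k_m^{\times}$ is free abelian modulo torsion. So $\ell_m$ is a root of unity.
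\end{proof}

\begin{corollary}\label{torsionfree}
The module $\Q\otimes\cS$ is torsion-free over $\Q[\gamma]$, and $\QA\otimes\cS$ is torsion-free over $\QA[\gamma]$.
\end{corollary}
\begin{proof}
Clearly $\cS$ has no $\Z$-torsion. Suppose that $P(\gamma)\ell\in\cT$ with $0\neq P\in\Z[Y]$. There is an $m$ such that $\gcd(P,Y^{p^n}-1)$ divides $Y^{p^m}-1$ in $\Q[Y]$ for all $n$. Then $\gamma^{p^m}$ fixes every $\ell_n$ in $\mathcal{V}$, so $\ell\in\cT$. This proves the first assertion. The second follows by base change, because torsion-free and flat modules over a principal ideal domain are the same.
\end{proof}

We need one result from transcendence theory, the $p$-adic theorem of Waldschmidt and Masser (\cite[Th\'eor\`eme 2.1.p]{Wa}; see also \cite{D}). Let $M$ be an $s\times N$ matrix of $p$-adic logarithms of algebraic numbers, of rank less than $sN/(s+N)$. The theorem states that there are invertible rational matrices $P,Q$ such that $PMQ$ has an $s'\times N'$ block of zeros with $s'/s+N'/N>1$. In particular, \emph{if the entries of an $s\times N$ matrix of such logarithms are linearly independent over $\Q$, then its rank is at least $sN/(s+N)$.}

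\begin{proposition}\label{linear}
Let $u_j=(u_{j,n})_n$, for $1\le j\le s$, be norm coherent sequences which are linearly independent over $\Z$ in $\cS$. If $c\in\CP^s$ satisfies $\sum_jc_j\log_pu_{j,n}=0$ for all large $n$, then $c=0$.
\end{proposition}
\begin{proof}
Let $W\subset\mathcal{V}$ be a finite dimensional subspace. We claim that $u_{1,n},\dots,u_{s,n}$ are linearly independent modulo $W$ for all large $n$. We may enlarge $W$ so that it is stable under $\Gamma$, and it is fixed pointwise by some $\gamma^{p^m}$. By the norm relations, the subspaces
\[ W_n=\Big\{a\in\Q^s:\ \sum_ja_ju_{j,n}\in W\Big\} \]
decrease with $n$. Their intersection is zero by Lemma \ref{kummer}. So $W_n=0$ for large $n$, as claimed.

Let $N=s^2$. Using the claim repeatedly, choose large indices $n_1<\dots<n_N$ such that $p$ and the $sN$ elements $u_{j,n_h}$ are linearly independent in $\mathcal{V}$. The kernel of $\log_p$ consists of the products of roots of unity with rational powers of $p$. So the entries of the matrix $(\log_pu_{j,n_h})_{j,h}$ are linearly independent over $\Q$. Its rank is then at least $s^2/(s+1)>s-1$, and $c=0$.
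\end{proof}

The map $f$ vanishes on $\cT$, and we extend it linearly to $\QA\otimes\cS$.

\begin{proposition}\label{almost}
Let $L/\QP$ be finite, and let $v_1,\dots,v_N\in L\otimes\cS$ be linearly independent over $L$. Then $\trdeg_LL(f(v_1),\dots,f(v_N))\ge N-1$.
\end{proposition}
\begin{proof}
Choose sequences $u_1,\dots,u_s$, linearly independent over $\Z$ in $\cS$, whose $L$-span contains $v_1,\dots,v_N$. Since $\Gal(K_n/K_i)=\Gal(k_n/k_i)$ for $n\ge i$, each $u_j$ is an element of $E^{\times}$. Let $x_j$ be its image in $X$. For $n\ge i$, the map $x\mapsto\log_px_n$ on $E^{\times}$ takes values in a finitely generated $\ZP$-submodule of $K_n$, so it induces a $\ZP$-linear map on $X$. Proposition \ref{linear} therefore shows that $x_1,\dots,x_s$ are linearly independent over $\ZP$.

By Theorem \ref{local}, the field $L(f(u_1),\dots,f(u_s))$ has transcendence degree at least $s-1$ over $L$. Completing $v_1,\dots,v_N$ to a basis of the span of the $u_j$, we see that this field is generated by $f(v_1),\dots,f(v_N)$ and $s-N$ further elements. The proposition follows.
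\end{proof}

The Fourier transform is tied to $f$ by a difference equation. It makes explicit, for the powers of $\gamma$, the observation of \cite[\S3]{AW} that the Fourier transform respects the module structure up to a multiple of $\log_pT$.

\begin{proposition}\label{difference}
For every $u\in\QA\otimes\cS$ and every integer $q\ge1$,
\[ \hl_u(T)-T^q\,\hl_{\gamma^qu}(T)=\log_p(T)\sum_{a=0}^{q-1}T^af(\gamma^au). \]
\end{proposition}
\begin{proof}
By linearity we may assume that $u$ is the class of a sequence $\ell$. Since $\gamma^{p^n}$ fixes $\ell_n$, the definition \eqref{riemann} gives
\[ S_{\ell,n}(T)-T\,S_{\gamma\ell,n}(T)=\frac{T^{p^n}-1}{p^n}\cdot p^n\log_p\ell_n. \]
Let $n\to\infty$ in each coefficient of $T-1$. This gives the case $q=1$, and the general case follows by telescoping.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $u_1,\dots,u_s\in\QA\otimes\cS$ be linearly independent over $\QA[\gamma]$. Then the following numbers, for $1\le j\le s$, are together algebraically independent over $\QP$:
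\begin{enumerate}[\upshape(a)]
\item $\hl_{u_j}^{(r)}(t)$, where $r\ge0$ and $t\in\QA$, $|t-1|<1$, is not a root of unity;
\item $\hl_{u_j}^{(r)}(t)$, where $r\ge1$ and $t$ is a $p$-power root of unity;
\item $f(\gamma^au_j)$, where $a\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix an integer $R\ge1$ and a finite set $\Sigma$ of points $t\in\QA$ with $|t-1|<1$. It is enough to consider $t\in\Sigma$, with $r<R$ in (a) and $r\le R$ in (b). Choose a finite extension $L/\QP$ containing $\Sigma$ such that $u_j\in L\otimes\cS$ for all $j$. By \eqref{interpolation}, we may also assume that $\hl_{u_j}(t)\in L$ whenever $t\in\Sigma$ is a root of unity.

The image of $\Gal(\QA/LK_i)$ in $\Gamma$ is open. So there is a continuous automorphism $g$ of $\CP$ which fixes $L$ and acts on $k_{\infty}$ as $\gamma^q$, for some power $q$ of $p$. Letting $g$ act on the coefficients of power series, we have
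\begin{equation}\label{galois}
g\,f(u)=f(\gamma^qu) \quad\text{and}\quad g\,\hl_u=\hl_{\gamma^qu} \qquad (u\in L\otimes\cS).
\end{equation}
As $g$ is continuous and fixes $\Sigma$, the second identity also holds for the Taylor expansions at each $t\in\Sigma$.

For $t\in\Sigma$, define a power series $Y_{j,t}(T)=\sum_{r\ge0}y_{j,t,r}(T-t)^r$ by
\[ Y_{j,t}(T)\log_p(T)=\begin{cases}\hl_{u_j}(T)-\hl_{u_j}(t)&\text{if $t$ is a root of unity},\\ \hl_{u_j}(T)&\text{otherwise}.\end{cases} \]
This is possible because $\log_pT\in L[[T-t]]$ has a simple zero at $t$ in the first case and is a unit in the second. For fixed $j$ and $t$, the numbers under consideration in (a) or (b) are obtained from $y_{j,t,0},\dots,y_{j,t,R-1}$ by an invertible triangular matrix over $L$. So we may work with the $y_{j,t,r}$ instead. Proposition \ref{difference} and \eqref{galois} give
\begin{equation}\label{Yeq}
g\,Y_{j,t}(T)\equiv T^{-q}\Big(Y_{j,t}(T)-\sum_{a=0}^{q-1}T^af(\gamma^au_j)\Big) \pmod{L[[T-t]]}.
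\end{equation}

We next build a formal model of these equations. Let $\mathcal{F}\subset L\otimes\cS$ be the free $L[\gamma]$-module with basis $u_1,\dots,u_s$. In $L(\gamma)\otimes_{L[\gamma]}\mathcal{F}$, put
\[ e_{j,t,r}=\frac{\gamma^r}{(1-t\gamma)^{r+1}}\,u_j, \qquad e_{j,t}(T)=\sum_{r\ge0}e_{j,t,r}(T-t)^r=\frac{u_j}{1-T\gamma}. \]
As a rational function of $\gamma$, the element $e_{j,t,r}$ has a pole of order exactly $r+1$ at $1/t$ and no other pole. Hence the $e_{j,t,r}$ are linearly independent over $L$ modulo $\mathcal{F}$. They satisfy
\begin{equation}\label{eeq}
\gamma^qe_{j,t}(T)=T^{-q}\Big(e_{j,t}(T)-\sum_{a=0}^{q-1}T^a\gamma^au_j\Big).
\end{equation}
It follows that
\[ \mathcal{M}=\mathcal{F}\oplus\bigoplus_{j,\ t\in\Sigma,\ r<R}L\,e_{j,t,r} \]
is stable under $\gamma^q$. As an $L[\gamma^q]$-module it is finitely generated and torsion-free, and it contains $\mathcal{F}$ with finite codimension. So it is free of rank $d=sq$. Define an $L$-linear map
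\[ \theta:\mathcal{M}\to\CP/L, \qquad \theta|_{\mathcal{F}}=f, \qquad \theta(e_{j,t,r})=y_{j,t,r}. \]
Comparing \eqref{Yeq} with \eqref{eeq}, and using \eqref{galois}, we find that $\theta\circ\gamma^q=g\circ\theta$.

Let $m_1,\dots,m_d$ be a basis of $\mathcal{M}$ over $L[\gamma^q]$, and let $z_h\in\CP$ lift $\theta(m_h)$. We claim that the numbers
\begin{equation}\label{orbit}
g^bz_h \qquad (b\ge0,\ 1\le h\le d)
\end{equation}
are algebraically independent over $L$. Let $\Omega_B$ be the field generated over $L$ by those with $b<B$. The elements $\gamma^au_j$ with $0\le a<q$ are combinations of the $m_h$ whose coefficients are polynomials in $\gamma^q$, say of degree at most $B_0$. So $\Omega_B$ contains $f(\gamma^au_j)$ for all $j$ and all $0\le a<q(B-B_0)$. Proposition \ref{almost} gives
\begin{equation}\label{lower}
\trdeg_L\Omega_B\ge d(B-B_0)-1.
\end{equation}
Suppose that the claim fails. Order the numbers \eqref{orbit} lexicographically by $(b,h)$. Then some $g^{b_0}z_{h_0}$ is algebraic over the field generated over $L$ by its predecessors. Applying powers of $g$, we see that the same is true of $g^bz_{h_0}$ for every $b\ge b_0$. Hence $\trdeg_L\Omega_B\le dB-(B-b_0)$, which contradicts \eqref{lower} for large $B$. The claim is proved.

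Finally, the elements $\gamma^{qb}m_h$ form an $L$-basis of $\mathcal{M}$, and the numbers \eqref{orbit} lift their images under $\theta$. The elements $e_{j,t,r}$ and $\gamma^au_j$ of $\mathcal{M}$ are linearly independent over $L$. So the numbers $y_{j,t,r}$ and $f(\gamma^au_j)$ are polynomials of degree one over $L$ in the numbers \eqref{orbit}, with linearly independent linear parts. They are therefore algebraically independent over $L$.
\end{proof}

\section{Applications}

We start with the question of All and Waller. Let $H^1(\CP)$ denote, as in \cite{AW}, the ring of series in $\CP[[T-1]]$ converging for $|T-1|<1$.

\begin{theorem}\label{kernel}
Sequences that are linearly independent over $\Z$ in $\cS$ have distributions that are linearly independent over $\CP$. Consequently the kernel of
\[ \big(\varprojlim k_n^{\times}\big)\otimes_{\Z}\ZP\to H^1(\CP)/(\log_pT), \qquad \ell\otimes c\mapsto c\,\hl_{\ell}, \]
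is $\cT\otimes_{\Z}\ZP$.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{linear}, on evaluating the distributions at $p^n\ZP$. For the second, $\cT\otimes\ZP$ clearly lies in the kernel. Modulo this subgroup, any element can be written as $\sum u_j\otimes c_j$ with the $u_j$ linearly independent in $\cS$. If it lies in the kernel, then $\sum c_j\hl_{u_j}$ vanishes at all $p$-power roots of unity. By \eqref{interpolation}, the polynomial $\sum c_jS_{u_j,n}$ has $p^n$ roots. Its degree is less than $p^n$, so it is zero. Thus $\sum c_j\lambda_{u_j}=0$, and all $c_j$ vanish.
\end{proof}

\begin{remark}\label{completed}
The same map is defined on the $\ZP[[\Gamma]]$-module $\varprojlim(k_n^{\times}\otimes_{\Z}\ZP)$, where the coefficients are allowed to vary with $n$. To determine its kernel there is a form of the weak Leopoldt problem at a single prime of $k$. Theorem \ref{kernel} does not address this.
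\end{remark}

Next let $\mathcal{H}\subset H^1(\CP)$ be the $\CP$-algebra generated by the series with coefficients in $\QP$. It contains $\CP[T]$, the function $\log_pT$, and every Iwasawa power series with coefficients in a finite extension of $\QP$.

\begin{corollary}\label{hyper}
If $u_1,\dots,u_s\in\QA\otimes\cS$ are linearly independent over $\QA[\gamma]$, then the functions $\hl_{u_j}^{(r)}(T)$, for $1\le j\le s$ and $r\ge0$, are algebraically independent over $\mathcal{H}$.
\end{corollary}
\begin{proof}
Suppose that $N$ of these functions satisfy a non-zero polynomial $P$ over $\mathcal{H}$. The coefficients of $P$ involve only finitely many constants from $\CP$. So their values on $1+p\ZP$ lie in a field $\Omega$ of finite transcendence degree $\delta$ over $\QP$. A non-zero coefficient has only finitely many zeros in $1+p\ZP$. We can therefore choose $\delta+1$ points $t\ne1$ of $1+p\ZP$ at which $P$ remains non-zero. At each of them, the values of our $N$ functions have transcendence degree at most $N-1$ over $\Omega$. In all we obtain $(\delta+1)N$ values, of transcendence degree at most
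\[ \delta+(\delta+1)(N-1)<(\delta+1)N \]
over $\QP$. This contradicts Theorem \ref{main}(a).
\end{proof}

\begin{remark}\label{converse}
Suppose that $\sum P_j(\gamma)u_j=0$, where the $P_j\in\QA[Y]$ have degree at most $q$ and are not all zero. Proposition \ref{difference} shows that
\[ \sum_jT^qP_j(1/T)\,\hl_{u_j}(T)\in\CP[T]\log_pT\subset\mathcal{H}. \]
By the proof of Corollary \ref{hyper}, the numbers in Theorem \ref{main}(a) are then algebraically dependent. So the hypothesis of that theorem cannot be weakened.
\end{remark}

We now return to the individual layers $k_n$.

\begin{theorem}\label{limits}
Let $u_j=(u_{j,n})_n$, for $1\le j\le s$, be norm coherent sequences which are linearly independent over $\Z$ in $\cS$. Then $f(u_1),\dots,f(u_s)$ are algebraically independent over $\QP$. Moreover, given a finite extension $L/\QP$ and an integer $N$, there are $C>0$ and $n_0$ such that
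\[ \big|P(p^n\log_pu_{1,n},\dots,p^n\log_pu_{s,n})\big|\ge C\,\|P\| \]
for all $n\ge n_0$ and all $P\in L[Y_1,\dots,Y_s]$ of degree at most $N$. Here $\|P\|$ is the largest absolute value of a coefficient of $P$.
\end{theorem}
\begin{proof}
By Corollary \ref{torsionfree}, the $u_j$ generate a free $\Q[\gamma]$-submodule of $\Q\otimes\cS$. Let $(v_h)$ be a basis of it. The $v_h$ remain linearly independent over $\QA[\gamma]$, so the numbers $f(\gamma^av_h)$ are algebraically independent by Theorem \ref{main}(c). The $f(u_j)$ are linearly independent rational linear forms in these numbers, which proves the first assertion.

The polynomials over $L$ of degree at most $N$ with $\|P\|=1$ form a compact set. On it, $|P(f(u_1),\dots,f(u_s))|$ has a positive minimum $C$. The values of $P$ at $(p^n\log_pu_{j,n})_j$ converge to its value at $(f(u_j))_j$, uniformly on this set. The inequality follows.
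\end{proof}

\begin{corollary}
Let $u_{ab}$, for $1\le a,b\le r$, be $r^2$ norm coherent sequences which are linearly independent over $\Z$ in $\cS$. Then there is a constant $\nu$ such that, for all large $n$, the regulator $\det(\log_pu_{ab,n})$ is non-zero and has valuation exactly $\nu-rn$.
\end{corollary}
\begin{proof}
After multiplication by $p^{rn}$ the regulator tends to $\det(f(u_{ab}))$, which is non-zero by Theorem \ref{limits}.
\end{proof}

We end with the example from which we began. Let $\chi$ be an even primitive Dirichlet character of conductor $m$ or $mp$, where $p\nmid m$. Write the Galois group of $\bigcup_n\Q(\zeta_{mp^{n+1}})$ over $\Q$ in the usual way as $(\Z/mp\Z)^{\times}\times\Gamma$, and let $\gamma$ act on the $p$-power roots of unity by $1+p$. Put
\[ u_{\chi}=\sum_{\delta\in(\Z/mp\Z)^{\times}}\overline{\chi}(\delta)\otimes\big(1-\zeta_{mp^{n+1}}^{\delta}\big)_n, \qquad \hl_{\chi}=\hl_{u_{\chi}}. \]
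For every non-trivial character $\psi$ of $\Gamma$ of finite order, \eqref{leopoldt} and \eqref{interpolation} give the formula of \cite[\S4]{AW}:
\begin{equation}\label{Lvalue}
\hl_{\chi}\big(\overline{\psi}(\gamma)\big)=\tau(\overline{\chi\psi})\,L_p(1,\chi\psi).
\end{equation}

\begin{corollary}
Let $\chi$ run over all even primitive Dirichlet characters of conductor not divisible by $p^2$. Let $r\ge0$, and let $t\in\QA$ with $|t-1|<1$, where $r\ge1$ if $t$ is a root of unity. Then the numbers $\hl_{\chi}^{(r)}(t)$ are together algebraically independent over $\QP$. The functions $\hl_{\chi}$ and all their derivatives are algebraically independent over $\mathcal{H}$.
\end{corollary}
\begin{proof}
Any finitely many of the $u_{\chi}$ lie in $\QA\otimes\cS$ for the cyclotomic $\ZP$-extension of a single field $k=\Q(\zeta_{Mp})$ with $p\nmid M$. Each is non-zero by \eqref{Lvalue} and Brumer's theorem. The group $(\Z/Mp\Z)^{\times}$ acts on $\QA\otimes\cS$, commutes with $\gamma$, and acts on $u_{\chi}$ through $\chi$. So the $u_{\chi}$ lie in distinct eigenspaces, and by Corollary \ref{torsionfree} they are linearly independent over $\QA[\gamma]$. Now apply Theorem \ref{main} and Corollary \ref{hyper}.
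\end{proof}

\end{document}
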